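\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\Oo}{\mathcal O}
\newcommand{\intx}{\mathring X}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dvol}{d\operatorname{vol}}
\newcommand{\id}{\operatorname{Id}}

\title[Inverse scattering with two observation points]{Inverse Scattering with Two Observation Points on Asymptotically Hyperbolic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an asymptotically hyperbolic manifold is determined by the Taylor series at two boundary points of the waves scattered, at all energies, from a connected open set of sources, provided one of the points lies in the closure of that set. In particular, disjoint source and observation domains give uniqueness when they touch. When they do not touch, uniqueness can fail, even among small perturbations of the hyperbolic space.
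\end{abstract}

\maketitle

\section{Introduction}

The hyperbolic space can be realized as the open unit ball $\mathbb B^{n+1}$ with the metric $g_{\mathbb H}=4dz^2/(1-|z|^2)^2$, which becomes smooth on the closed ball after multiplication by $(1-|z|^2)^2$. Asymptotically hyperbolic manifolds imitate this behavior at infinity. Let $X$ be a compact connected smooth manifold with boundary, of dimension $n+1\ge2$, and let $x$ be a boundary defining function, positive in the interior $\intx$. A metric $g$ on $\intx$ is \emph{asymptotically hyperbolic} if $\bar g=x^2g$ extends to a smooth metric on $X$ with $|dx|_{\bar g}=1$ on $\p X$. Such a metric determines a conformal class on $\p X$. Given a representative $h_0$, one can choose $x$ and a collar of the boundary in which
\begin{equation}\label{metric}
g=\frac{dx^2+h(x)}{x^2},\qquad h(0)=h_0,
\end{equation}
see \cite{Gra}. We always work with such an $x$.

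The nonnegative Laplacian $\Delta_g$ has continuous spectrum $[n^2/4,\infty)$ and finitely many eigenvalues below it. For $\lambda\in\R\setminus0$ and $f\in C^\infty(\p X)$, the equation $(\Delta_g-n^2/4-\lambda^2)u=0$ has exactly one solution of the form
\[
u=x^{n/2+i\lambda}F_++x^{n/2-i\lambda}F_-,\qquad F_\pm\in C^\infty(X),\quad F_+|_{\p X}=f.
\]
The scattering matrix is the map $\A(\lambda)f=F_-|_{\p X}$. Away from the diagonal it has a smooth symmetric kernel $K$:
\[
\A(\lambda)f(y)=\int_{\p X}K(\lambda;y,y')f(y')\,\dvol_{h_0}(y'),\qquad y\notin\supp f.
\]
One thinks of $K(\lambda;y,y')$ as the response at $y$ to a source at $y'$.

Joshi and S\'a Barreto \cite{JS} recovered the Taylor series of $h$ at $x=0$ from the symbol of $\A(\lambda)$. The first global theorem is the following.

\begin{thm}[\cite{Sa}]
The operators $\A(\lambda)$, $\lambda\in\R\setminus0$, determine $(X,g)$ up to an isometry which is the identity on $\p X$.
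\end{thm}

For partial data, we use the following setting throughout. Two asymptotically hyperbolic manifolds $(X_j,g_j)$, $j=1,2$, are given, with defining functions $x_j$ as in \eqref{metric}. A nonempty open subset $\Gamma$ of $\p X_1$ is identified, as a smooth manifold, with an open subset of $\p X_2$. Closures of subsets of $\Gamma$ are taken in $\Gamma$. Hora and S\'a Barreto proved:

\begin{thm}[\cite{HS1}]\label{HS}
Assume that $\p X_j\setminus\Gamma$ has nonempty interior for $j=1,2$, and that $\A_1(\lambda)f=\A_2(\lambda)f$ on $\Gamma$ for all $f\in C_0^\infty(\Gamma)$ and $\lambda\in\R\setminus0$. Then there is a diffeomorphism $\Psi:X_1\to X_2$, smooth up to the boundary, with $\Psi^*g_2=g_1$ and $\Psi=\id$ on $\Gamma$.
\end{thm}

Here the observations fill an open set, and this set coincides with the set of sources. We remove both requirements. Call a smooth function \emph{flat} at a point if it vanishes there with all its derivatives. The main theorem is

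\begin{thm}\label{main}
Let $\Oo\subset\Gamma$ be a nonempty connected open set, and let $p,p'\in\Gamma$ be distinct points with $p\in\overline\Oo$. Suppose that for all $\lambda\in\R\setminus0$ and $y'\in\Oo\setminus\{p,p'\}$ the function
\[
y\longmapsto K_1(\lambda;y,y')-K_2(\lambda;y,y')
\]
is flat at $p$ and at $p'$. Then there is a diffeomorphism $\Psi:X_1\to X_2$, smooth up to the boundary, with $\Psi^*g_2=g_1$ and $\Psi=\id$ on $\Oo$.
\end{thm}

The point $p'$ is arbitrary, and may lie on another boundary component. The boundary metrics $h_{j,0}$ are not assumed to agree anywhere.

\begin{cor}\label{sets}
Let $\Oo\subset\Gamma$ be a nonempty connected open set and let $\Sigma\subset\Gamma$. Suppose that $K_1(\lambda;y,y')=K_2(\lambda;y,y')$ for all $\lambda\in\R\setminus0$, $y\in\Sigma$ and $y'\in\Oo$ with $y\ne y'$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\Sigma$ is open and $\overline\Sigma\cap\overline\Oo\neq\emptyset$.
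\item[(b)] $\Sigma\subset\overline\Oo$ has Hausdorff dimension greater than $n-1$.
\item[(c)] In local coordinates, $\Sigma$ contains two sequences $p+\omega_k/k$ and $p'+\omega_k/k$, where $p\in\overline\Oo$, $p'\ne p$, and every tail of $(\omega_k)$ is dense in $\mathbb S^{n-1}$.
\end{enumerate}
Then the conclusion of Theorem \ref{main} holds, and also $\Psi=\id$ on $\Sigma$.
\end{cor}

In case (a) the two sets may be disjoint, and their closures may meet at a single point, such as the tip of an arbitrarily thin cusp. If the $h_{j,0}$ have the same volume density on $\Oo$, the hypothesis for disjoint open sets says that $\A_1(\lambda)f=\A_2(\lambda)f$ on $\Sigma$ for $f\in C_0^\infty(\Oo)$. Theorem \ref{HS} is the case $\Sigma=\Gamma$, since there the principal symbols give $h_{1,0}=h_{2,0}$ on $\Gamma$.

The natural conjecture is that any two nonempty open sets suffice. It is false, even in the simplest geometry.

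\begin{thm}\label{counter}
Let $n\ge1$ and $N\ge2$, and let $\Oo,\Sigma\subset\mathbb S^n$ be open spherical caps with disjoint closures. There are pairwise non-isometric asymptotically hyperbolic metrics $g_1,\dots,g_N$ on $\mathbb B^{n+1}$, equal to $g_{\mathbb H}$ near $\overline\Oo\cup\overline\Sigma$, such that
\[
K_1(\lambda;y,y')=\dots=K_N(\lambda;y,y'),\qquad \lambda\in\R\setminus0,\ y\in\Sigma,\ y'\in\Oo.
\]
Here $h_{j,0}$ is the boundary metric induced by $(1-|z|^2)^2g_j$. The tensors $(1-|z|^2)^2(g_j-g_{\mathbb H})$ can be taken arbitrarily small in $C^\infty(\overline{\mathbb B^{n+1}})$, so all sectional curvatures can be taken arbitrarily close to $-1$.
\end{thm}

Thus scattering between two caps determines every asymptotically hyperbolic metric on the ball \emph{if and only if} the closures of the caps meet. We do not know whether one observation point is enough in Theorem \ref{main}, or whether the connectedness of $\Oo$ can be dropped.

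Disjoint data on asymptotically hyperbolic manifolds were first studied by Hora and S\'a Barreto \cite{HS2}. As far as we know, that work requires the two sets to be complementary in $\p X$. For the wave equation on a compact manifold with boundary, Lassas and Oksanen proved uniqueness for touching sets \cite{LO1}, and for separated sets under a spectral condition \cite{LO2}. We take from \cite{LO1} the idea of passing to Taylor series at the point of contact. The rest of that argument rests on a discrete spectrum, which is not available here.

Ylinen \cite{Y} recently found non-isometric closed manifolds with the same data on separated sets, using warped products and transfer matrices of words. Theorem \ref{counter} also uses transfer matrices. Its metrics are of Liouville--St\"ackel type, as in \cite{DKN}, and the rule for nesting the perturbations is modeled on the composition of ribbons in \cite{BTW}.

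To prove Theorem \ref{main} we recover the kernel on all of $\Oo\times\Oo$ and then apply Theorem \ref{HS}. We expand a point source on $X_1$ in multipoles, and show that the same series converges on $X_2$. This follows the pattern of the Bernstein--Walsh theory of polynomial approximation, as used by Siciak \cite{Si} for separately analytic functions. Carleman estimates take the place of analyticity.

We shall need the following facts from \cite{MM,JS,GZ,Gui}. For $\operatorname{Re}s>n/2$, write the kernel of $R(s)=(\Delta_g-s(n-s))^{-1}$ with respect to $\dvol_g$ as $x(z)^sx(z')^sG(s;z,z')$.
\begin{enumerate}
\item[(G1)] $G$ is symmetric in $(z,z')$ and real for real $s$. It continues meromorphically to a connected neighborhood of $\{\operatorname{Re}s\ge n/2\}$, with values in $C^\infty(X\times X\setminus\operatorname{diag})$. Apart possibly from $s=n/2$, its only poles in $\operatorname{Re}s\ge n/2$ are the real $s$ for which $s(n-s)$ is an eigenvalue.
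\item[(G2)] $\A(\lambda)$ is a classical pseudodifferential operator of order $-2i\lambda$. Its principal symbol is $c(\lambda)|\eta|_{h_0}^{-2i\lambda}$, with a universal constant $c(\lambda)\neq0$. Moreover
\[
K(\lambda;y,y')=-2i\lambda\,G(n/2-i\lambda;y,y').
\]
\item[(G3)] If $s\in(\frac n2,\frac{n+1}2)$ is not a pole, $y'\in\p X$, and $z=(x,y)$ is near $y'$, then
\[
\p_z^\alpha\p_{y'}^\beta G(s;z,y')=O\big((x+|y-y'|)^{-2s-|\alpha|-|\beta|}\big).
\]
On $\p X$, the function $|y-y'|^{2s}G(s;y,y')$ stays away from zero as $y\to y'$.
\end{enumerate}

\section{The Propagation of Smallness}\label{sec2}

In this section we prove two estimates for solutions on a single manifold. Fix
\[
s=\tfrac n2+\nu,\qquad 0<\nu<\tfrac12,
\]
which is not a pole of $G$, and omit $s$ from the notation. Let $P=\Delta_g-s(n-s)$. For an open set $\Omega\subset X$, which may contain boundary points, let
\[
\N(\Omega)=\{F\in C^\infty(\Omega;\R):\ P(x^sF)=0\text{ in }\Omega\cap\intx\}.
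\]
We write $|F|_Z=\sup_Z|F|$. The function $G(\cdot,z')$ and its derivatives in $z'$ belong to $\N(X\setminus\{z'\})$.

For $q\in\p X$ choose boundary coordinates $y$ centered at $q$, with $h_0$ Euclidean at $q$. We obtain them from a fixed finite atlas by affine changes. Put $r=(x^2+|y|^2)^{1/2}$ and $B_\rho=B_\rho(q)=\{r<\rho\}$. Let $\D_k(q)$ be the span of the functionals $F\mapsto\p_y^\alpha F(q)$, $|\alpha|<k$. For $\ell\in\D_k(q)$, the \emph{multipole} $G\ell(z)=\ell\,G(z,\cdot)$ belongs to $\N(X\setminus\{q\})$.

\begin{thm}\label{growth}
There is $R_0>0$ such that the following hold for all $q\in\p X$, $0<R\le R_0$ and $0<\rho\le R/8$.
\begin{enumerate}
\item[(i)] There are constants $M$, independent of $\rho$, and $C_\rho$ such that
\[
|F|_{B_\rho}\le C_\rho(M\rho)^k|F|_{B_R}
\]
whenever $k\geq1$ and $F\in\N(B_R)$ is annihilated by $\D_k(q)$.
\item[(ii)] Let $W$ be a nonempty open subset of the component of $\p X$ containing $q$, disjoint from $\overline{B_\rho}$. There is a constant $M'$ such that
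\[
|G\ell|_{X\setminus B_\rho}\le (M')^k\,|G\ell|_W,\qquad k\ge1,\ \ell\in\D_k(q).
\]
\end{enumerate}
\end{thm}

In the half-space model of hyperbolic space, with $q=0$, the boundary value of $G\ell$ is $|y|^{-2s}$ times a polynomial of degree less than $k$ in $y/|y|^2$. So (ii) is the analogue of the Bernstein--Walsh inequality for polynomials, while (i) is a Schwarz lemma. Letting $k\to\infty$ in (i) with $M\rho<1$, and using interior unique continuation, we obtain the following, which goes back to Mazzeo \cite{Ma} for vanishing on an open set.

\begin{cor}\label{sucp}
If $\Omega\cap\intx$ is connected, $F\in\N(\Omega)$, and $F|_{\p X}$ is flat at a point of $\Omega\cap\p X$, then $F=0$.
\end{cor}

The proof of Theorem \ref{growth} takes three steps. Unless stated otherwise, $L^2$ norms refer to $\bar g$. The first step is elementary.

\begin{lemma}\label{reg}
Let $F\in\N(\Omega)$.
\begin{enumerate}
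\item[(a)] If $\chi\in C_0^\infty(\Omega)$ equals $1$ near a compact set $Z$, then for every $m$
\[
\|F\|_{C^m(Z)}\le C\|x^{\nu+1/2}F\|_{L^2(\supp d\chi)},
\]
with $C$ independent of $F$.
\item[(b)] If $q\in\Omega\cap\p X$ and $F$ is annihilated by $\D_k(q)$, then $|F|+r|dF|_{\bar g}=O(r^k)$ at $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Both $\chi x^sF$ and $P(\chi x^sF)=[P,\chi]x^sF\in x^{s+1}C^\infty(X)$ lie in $L^2(X,g)$. As $g$ is complete, it follows that $\chi x^sF=R(s)[P,\chi]x^sF$. The operator $[P,\chi]$ is formally skew-adjoint, and integrating by parts over $\{x>\epsilon\}$ produces a boundary term $O(\epsilon^{2\nu+1})$. Hence, for $z$ near $Z$,
\[
F(z)=-\int x^sF\,[P,\chi]\big(x^sG(z,\cdot)\big)\,\dvol_g=\int_{\supp d\chi}x^{2\nu}F\,H(z,\cdot)\,\dvol_{\bar g},
\]
where $H$ is smooth. Differentiate in $z$, and use the Cauchy--Schwarz inequality with $x^{\nu-1/2}\in L^2$.

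(b) In the collar,
\[
x^{-s}Px^s=-x\p_x(x\p_x+2\nu)+x^2\Delta_{h(x)}-x(\p_x\log\sqrt{\det h})(x\p_x+s).
\]
Let $\sum_j x^jF_j(y)$ be the Taylor series of $F$ in $x$. For $j\ge1$, the function $j(j+2\nu)F_j$ is a combination, with smooth coefficients, of $F_0,\dots,F_{j-1}$ and of derivatives of order at most two of $F_0,\dots,F_{j-2}$. By induction $F_j=O(|y|^{k-j})$ for $j<k$.
\end{proof}

If $F\in\N(\Omega)$, then $w=x^{\nu+1/2}F$ satisfies $Qw=0$, where
\[
Q=x^{-\frac{n+3}2}Px^{\frac{n-1}2}=\Delta_{\bar g}-\frac{c}{x^2}+\frac{b_0}{x},\qquad c=\frac14-\nu^2,\quad b_0\in C^\infty(X).
\]
Our choice of $\nu$ gives $0<c<\frac14$, and both inequalities will be used.

The second step consists of two Carleman estimates for $Q$. Estimates of this kind for the Caffarelli--Silvestre extension appear in \cite{Ru,RS}. We give the proof because here $h$ depends on $x$ and the term $b_0/x$ is singular.

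\begin{prop}\label{carl}
There are positive constants $R_0,\beta,\delta,\tau_0,C$, independent of $q$, with the following properties.
\begin{enumerate}
\item[(a)] Let $\Phi=\tau\log r+|\tau|r^{1/2}$ with $|\tau|\ge\tau_0$. Then
\[
\|e^\Phi w\|\le C\|re^\Phi Qw\|,\qquad w\in x^{\nu+1/2}C_0^\infty(B_{R_0}\setminus\{q\}).
\]
\item[(b)] Let $\psi=x+|y|^2$ and $\Phi=\tau(-\psi+\beta\psi^2/2)$ with $\tau\ge\tau_0$. Then $\beta\delta\le\frac12$ and
\[
\|e^\Phi w\|\le C\|e^\Phi Qw\|,\qquad w\in x^{\nu+3/2}C_0^\infty(\{\psi<\delta\}).
\]
\end{enumerate}
The test functions are smooth up to $x=0$ and need not vanish there.
\end{prop}

\begin{proof}
We may take $w$ real. Put $T=|\tau|$. In case (a) set
\begin{gather*}
\gamma=r^{-2}\bar g,\quad \sigma=x/r,\quad \mu=r^{1/2},\quad V=\tfrac{(n-1)^2}4-c\sigma^{-2},\\
v=e^\Phi r^{\frac{n-1}2}w,\qquad \widetilde Q=r^{\frac{n+3}2}Qr^{-\frac{n-1}2}.
\end{gather*}
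In case (b) set $\gamma=\bar g$, $\sigma=x$, $\mu=1$, $V=-c\sigma^{-2}$, $v=e^\Phi w$ and $\widetilde Q=Q$. In both cases
\begin{equation}\label{err}
\widetilde Q-\Delta_\gamma-V\ \text{ is multiplication by a function which is } O(\mu^{1/2}\sigma^{-1}).
\end{equation}
In case (a) this follows from the conformal change formula
\[
r^{\frac{n+3}2}\Delta_{\bar g}r^{-\frac{n-1}2}=\Delta_\gamma+\tfrac{(n-1)^2}4+O(r).
\]
For the rest of the proof, derivatives, integrals and norms refer to $\gamma$. Taking $R_0$ and $\delta$ small, with $\beta\delta\le\frac12$, we have $\sigma\le1$, $\mu\le1$ and $T/2\le|d\Phi|\le2T$. Let
\[
I_0=\int\mu v^2,\qquad I_1=\int\mu\,(|dv|^2+\sigma^{-2}v^2)\ \ge I_0.
\]
It suffices to prove that $I_0\le C\|e^\Phi\widetilde Qe^{-\Phi}v\|^2$.

Write $e^\Phi(\Delta+V)e^{-\Phi}=L_++L_-$, where
\[
L_+=\Delta+V-|d\Phi|^2,\qquad L_-=2\nabla\Phi\cdot\nabla-(\Delta\Phi).
\]
The functions $L_\pm v$ are $O(x^{\nu-1/2})$, hence square integrable. In case (a) this uses $(\p_x^2+cx^{-2})x^{\nu+1/2}=0$. Integration by parts gives
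\begin{align}
2\langle L_+v,L_-v\rangle&=\int4\nabla^2\Phi(\nabla v,\nabla v)+\big(4\nabla^2\Phi(\nabla\Phi,\nabla\Phi)-\Delta^2\Phi-2\nabla\Phi\cdot\nabla V\big)v^2,\label{id1}\\
\int\mu(|dv|^2+Vv^2)&=\langle L_+v,\mu v\rangle+\int\big(\mu|d\Phi|^2-\tfrac12\Delta\mu\big)v^2.\label{id2}
\end{align}
Indeed, the boundary terms on $\{x=\epsilon\}$ are bounded by a constant times the integral of
\[
|\p_x\Phi|\,(|dv|^2+x^{-2}v^2)+|\p_xv|\,(|\nabla\Phi\cdot\nabla v|+|v|)+v^2.
\]
In case (a) this is $O(\epsilon^{2\nu})$, because $\p_x\Phi=O(x)$. In case (b) it is $O(\epsilon^{2\nu+1})$.

Hardy's inequality $\int x^{-2}f^2dx\le4\int(\p_xf)^2dx$, applied after absorbing the weight and the volume density into $f$, gives
\[
\int\mu\sigma^{-2}v^2\le4\int\mu\,(|dv|+C|v|)^2.
\]
Since $4c<1$ and $|\Delta\mu|\le C\mu$, we deduce from \eqref{id2} that for $T\ge1$
\begin{equation}\label{I1}
I_1\le C_1\big(T^2I_0+T^{-2}\|L_+v\|^2\big).
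\end{equation}
The constant $C_1$ does not depend on $\beta$, nor on the small numbers $R_0$ and $\delta$.

We claim that the parameters can be chosen so that, for large $T$,
\begin{equation}\label{comm}
2\langle L_+v,L_-v\rangle\ge\kappa_1T^3I_0-\kappa_2TI_1,\qquad\text{with }\kappa_1\ge2C_1\kappa_2>0.
\end{equation}

In case (a), $\gamma$ differs from the cylindrical metric $r^{-2}(dx^2+dy^2)$ by $O(r)$, together with all its derivatives. For the cylindrical metric, $t=\log r$ has a parallel unit gradient. Therefore
\[
\nabla^2\Phi=\tfrac14Tr^{1/2}dt^2+O(Tr),\qquad \Delta^2\Phi=O(Tr^{1/2}).
\]
Since $\bar g=dx^2+h$, we have $\nabla t\cdot\nabla\sigma=\sigma(1-|dr|^2_{\bar g})=O(r\sigma)$. Hence $\nabla\Phi\cdot\nabla V=O(Tr\sigma^{-2})$. Now \eqref{id1} gives \eqref{comm} with $\kappa_1=\frac18$ and $\kappa_2=CR_0^{1/2}$, once $R_0$ is small.

In case (b), let $C_0\ge1$ be a bound for $|\nabla^2\psi|$. Then
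\[
\nabla^2\Phi\ge T(\beta\,d\psi^2-C_0\gamma),\qquad |\nabla\psi\cdot\nabla\Phi|\ge T/2.
\]
Moreover $-2\nabla\Phi\cdot\nabla V=-4cx^{-3}\p_x\Phi\ge0$, because $c>0$. So \eqref{comm} holds with $\kappa_1=\beta-16C_0-1$ and $\kappa_2=4C_0$. We choose $\beta$ large and then $\delta$ small.

By \eqref{I1} and \eqref{comm}, for large $T$,
\[
\|(L_++L_-)v\|^2\ge\|L_+v\|^2+\kappa_1T^3I_0-\kappa_2TI_1\ge\kappa_2TI_1.
\]
The error \eqref{err}, applied to $v$, has squared norm at most $CI_1$. It is absorbed for large $T$.
\end{proof}

The third step turns these estimates into a H\"older inequality.

\begin{prop}\label{small}
Suppose that $\Omega\cap\intx$ is connected. Let $Y$ be a component of $\Omega\cap\p X$, let $W\subset Y$ be nonempty and open, and let $Z\subset(\Omega\cap\intx)\cup Y$ be compact. There are $C>0$ and $\theta\in(0,1)$ such that
\[
|F|_Z\le C|F|_W^\theta|F|_\Omega^{1-\theta}\qquad\text{for all bounded }F\in\N(\Omega).
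\]
\end{prop}

\begin{proof}
Normalize so that $|F|_\Omega=1$, and put $\epsilon=|F|_W$. By Lemma \ref{reg}(a), the derivatives of $F$ are bounded on compact subsets of $\Omega$. Call a point \emph{good} if on some neighborhood of it $|F|\le C\epsilon^\theta$, where the neighborhood, $C$ and $\theta>0$ do not depend on $F$. By compactness it suffices to show that all points of $Y$ and of $\Omega\cap\intx$ are good.

Let $q\in W$ and $F_0(y)=F(0,y)$. Interpolating between $C^0$ and $C^4$, we get $\|F_0\|_{C^2}\le C\epsilon^{1/2}$ near $q$. The function $w=x^{\nu+1/2}(F-F_0)$ lies in $x^{\nu+3/2}C^\infty$ near $q$, and
\[
|Qw|=|Q(x^{\nu+1/2}F_0)|\le C\epsilon^{1/2}x^{\nu-1/2}.
\]
Decrease $\delta$ so that this holds on $\{\psi\le\delta\}\subset\Omega$. Apply Proposition \ref{carl}(b) to $w$ times a cutoff which equals $1$ for $\psi\le\delta/2$. Since $\Phi$ is a strictly decreasing function of $\psi$, there is $a>0$ such that
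\[
\|w\|_{L^2(\psi<\delta/4)}\le C(e^{C\tau}\epsilon^{1/2}+e^{-a\tau}),\qquad\tau\ge\tau_0.
\]
Choose $\tau=\tau_0+a'\log(1/\epsilon)$ with $a'>0$ small, or let $\tau\to\infty$ if $\epsilon=0$. By Lemma \ref{reg}(a), $q$ is good.

Next let $q\in Y$ be good, and let $R\le R_0$ satisfy $B_R(q)\subset\Omega$. Choose $\rho<R/8$ with $|F|_{B_{2\rho}}\le C\epsilon^\theta$. Apply Proposition \ref{carl}(a), with $\tau=-T$, to $x^{\nu+1/2}F$ times a cutoff which is supported in $\{\rho/2<r<3R/4\}$ and equals $1$ for $\rho\le r\le R/2$. The weight is strictly decreasing in $r$, so for some $a>0$
\[
\|x^{\nu+1/2}F\|_{L^2(B_{R/4})}\le C(e^{CT}\epsilon^\theta+e^{-aT}),\qquad T\ge\tau_0.
\]
As before, all points of $B_{R/8}(q)$ are good. Since $R$ can be chosen locally uniformly in $q$, the good points of $Y$ form an open and closed subset of $Y$, and so they fill it.

In particular some interior points are good. The classical three-ball inequality for elliptic equations, see \cite{ARRV}, shows in the same way that they all are.
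\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
Suppose that $F\in\N(B_R\setminus\{q\})$ satisfies $|F|+r|dF|_{\bar g}=O(r^{-\tau})$ at $q$, where $|\tau|\ge\tau_0$. Let $w=x^{\nu+1/2}F$. Let $\chi_\epsilon$ be a radial cutoff supported in $\{\epsilon/2<r<3R/4\}$ and equal to $1$ for $\epsilon\le r\le R/2$, which does not depend on $\epsilon$ for $r\ge\epsilon$ and is a fixed function of $r/\epsilon$ for $r\le\epsilon$.

For $r\le\epsilon$ we have
\[
re^\Phi|Q(\chi_\epsilon w)|\le Cx^{\nu-1/2},
\]
with $C$ independent of $\epsilon$. The $L^2$ norm of this part therefore tends to zero with $\epsilon$. Put $Z=\{R/4<r<R\}$. Proposition \ref{carl}(a) and Lemma \ref{reg}(a) give
\begin{equation}\label{basic}
\|e^\Phi w\|_{L^2(B_{R/2})}\le C\,|F|_Z\sup_{R/2\le r\le R}e^\Phi,
\end{equation}
with $C$ independent of $F$ and $\tau$.

To prove (i), it is enough to consider $k\ge\tau_0$. By Lemma \ref{reg}(b) we may take $\tau=-k$. Then \eqref{basic} gives
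\[
\|w\|_{L^2(B_{2\rho})}\le C(4e\rho/R)^k|F|_{B_R},
\]
and Lemma \ref{reg}(a) yields (i) with $M=4e/R$.

To prove (ii), let $F=G\ell$. By (G3) we may take $\tau=k+n+\tau_0$. Then \eqref{basic} bounds the $L^2$ norm of $w$ on $\{\rho/4\le r\le\rho/2\}$ by $M_1^k|F|_Z$, where $M_1$ does not depend on $k$ or $\ell$. Apply Lemma \ref{reg}(a) with a cutoff which vanishes on $B_{\rho/4}$ and equals $1$ outside $B_{\rho/2}$. With $\Omega=X\setminus\overline{B_\rho}$, we obtain
\[
|F|_\Omega\le CM_1^k|F|_Z\le C'M_1^k|F|_W^\theta|F|_\Omega^{1-\theta}.
\]
The second inequality is Proposition \ref{small}. It applies because the boundary component of $q$ remains connected when $\overline{B_\rho}$ is removed. Solving for $|F|_\Omega$ gives (ii).
\end{proof}

\section{The Multipole Expansion}

We now compare the two manifolds at one value of $s$. Let $s\in(\frac n2,\frac{n+1}2)$ be a pole of neither $G_1$ nor $G_2$, and put
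\[
D(y,y')=G_1(y,y')-G_2(y,y'),\qquad y,y'\in\Gamma,\ y\neq y'.
\]
This function is smooth and symmetric. The aim of this section is

\begin{thm}\label{fill}
Let $\Oo\subset\Gamma$ be connected and open, and let $p,p'\in\Gamma\setminus\Oo$ be distinct, with $p\in\overline\Oo$. If $n=1$, assume that $\Oo$ is an arc with endpoint $p$. If $D(\cdot,y')$ is flat at $p$ and at $p'$ for every $y'\in\Oo$, then $D(y,y')=0$ for all distinct $y,y'\in\Oo$.
\end{thm}

The first ingredient replaces the Taylor expansion of an analytic function.

\begin{lemma}\label{expand}
In the setting of Theorem \ref{growth}(i), let $y\in B_\rho\cap\p X$. There are $\ell_k\in\D_k(q)$, $k\ge1$, such that
\[
|F(y)-\ell_kF|\le C_\rho(M\rho)^k|F|_{B_R}\qquad\text{for all bounded }F\in\N(B_R).
\]
\end{lemma}

\begin{proof}
Give the bounded elements of $\N(B_R)$ the supremum norm. On the subspace annihilated by $\D_k(q)$, evaluation at $y$ has norm at most $C_\rho(M\rho)^k$. By the Hahn--Banach theorem it extends to a functional $e_k$ on the whole space with the same bound. The functional $F\mapsto F(y)-e_k(F)$ vanishes on the common kernel of the finite-dimensional space $\D_k(q)$. It is therefore given by an element $\ell_k$ of that space.
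\end{proof}

The key point is that the $\ell_k$ constructed on $X_1$ can also be used on $X_2$.

\begin{prop}\label{key}
Assume the hypotheses of Theorem \ref{fill}. Let $W$ be a nonempty open set with compact closure in $\Oo$, and let $q\in(\Oo\cup\{p\})\setminus\overline W$. If $D(\cdot,y')$ is flat at $q$ for every $y'\in W$, then $D(y,y')=0$ for all $y'\in W$ and all $y\in\Oo$ sufficiently close to $q$.
\end{prop}

\begin{proof}
Each derivative of $D(y,y')$ in $y'$, evaluated at $y'=p'$, vanishes for $y\in\Oo$. As a function of $y$ it is therefore flat at $q\in\overline\Oo\setminus\{p'\}$. Together with the hypothesis, this shows that for every $\ell\in\bigcup_k\D_k(q)$
\begin{equation}\label{match}
G_1\ell=G_2\ell\ \text{ on }W,\qquad (G_1\ell-G_2\ell)|_\Gamma\ \text{ is flat at }p'.
\end{equation}

Choose small half-balls $B_R\subset X_1$ and $B'\subset X_2$ centered at $q$, whose closures miss $\overline W\cup\{p'\}$. Let $\Omega=X_2\setminus\overline{B'}$. Let $M$ be the constant of Theorem \ref{growth}(i) for $B_R\subset X_1$. Let $M'$ be the constant of Theorem \ref{growth}(ii) for $W$ and $B'\subset X_2$; note that $q$ and $W$ lie on the same boundary component. Only now choose $\rho\le R/8$, so small that
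\[
M\rho<1,\qquad MM'\rho<1,\qquad B_\rho\cap\p X_1\subset B'\cap\Gamma.
\]
Fix $y\in\Oo\cap B_\rho$, and let $\ell_k$ be given by Lemma \ref{expand} on $X_1$.

Apply that lemma to $G_1(\cdot,y')$ for $y'\in W$, and to the tangential derivatives of $G_1(\cdot,y')$ in $y'$ at $y'=p'$. We find that
\begin{equation}\label{conv1}
|G_1\ell_k-G_1(\cdot,y)|_W\le C(M\rho)^k,
\end{equation}
and that each tangential derivative of $G_1\ell_k$ at $p'$ converges to the corresponding derivative of $G_1(\cdot,y)$. By Theorem \ref{growth}(ii), \eqref{match} and \eqref{conv1},
\[
|G_2(\ell_{k+1}-\ell_k)|_\Omega\le(M')^{k+1}|G_1(\ell_{k+1}-\ell_k)|_W\le C(MM'\rho)^k.
\]
So $G_2\ell_k$ converges uniformly on $\Omega$. By Lemma \ref{reg}(a) all derivatives converge locally uniformly, and the limit $H$ belongs to $\N(\Omega)$.

By \eqref{match}, $H=G_1(\cdot,y)$ on $W$, and $H$ has the same tangential Taylor series at $p'$ as $G_1(\cdot,y)$. Since $y\in\Oo$, this is also the Taylor series of $G_2(\cdot,y)$. Corollary \ref{sucp} gives $H=G_2(\cdot,y)$ on $\Omega$. Restricting to $W$, we get $G_1(\cdot,y)=G_2(\cdot,y)$ there.
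\end{proof}

\begin{proof}[Proof of Theorem \ref{fill}]
Let $y_0,y_1\in\Oo$ be distinct. If $n=1$, we may assume by symmetry that $y_0$ lies between $p$ and $y_1$. Let $W$ be a small coordinate ball around $y_1$, with $y_0\notin\overline W\subset\Oo$. Let $\Oo_0$ be the component of $\Oo\setminus\overline W$ which contains $y_0$; for $n\ge2$ it is all of $\Oo\setminus\overline W$. Then $p\in\overline{\Oo_0}$, so $\Oo_0\cup\{p\}$ is connected.

Consider the set of $q\in\Oo_0\cup\{p\}$ at which $D(\cdot,y')$ is flat for every $y'\in W$. It contains $p$ by hypothesis. It is relatively closed by continuity, and relatively open by Proposition \ref{key}. Hence it contains $y_0$, and $D(y_0,y_1)=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

If $n\ge2$, let $\Oo'=\Oo\setminus\{p,p'\}$. If $n=1$, let $\Oo'\subset\Oo\setminus\{p,p'\}$ be a short open arc with endpoint $p$. By (G1) and (G2), the flatness assumed in Theorem \ref{main} continues analytically to every $s$ which is a pole of neither $G_j$. Theorem \ref{fill} then gives
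\[
G_1(s;y,y')=G_2(s;y,y'),\qquad y,y'\in\Oo',\ y\ne y',
\]
for all but finitely many $s\in(\frac n2,\frac{n+1}2)$. Continuing back to $\operatorname{Re}s=n/2$, we obtain $K_1(\lambda)=K_2(\lambda)$ on $\Oo'\times\Oo'$ away from the diagonal, for all $\lambda\in\R\setminus0$.

Let $\vartheta=\dvol_{h_{1,0}}/\dvol_{h_{2,0}}$. On $\Oo'$ the operator $f\mapsto\A_1(\lambda)f-\A_2(\lambda)(\vartheta f)$ has its kernel supported on the diagonal, so it is locally a differential operator. It is also a classical pseudodifferential operator of order $-2i\lambda$. Its symbol is thus a bounded polynomial in $\eta$, hence independent of $\eta$. This constant differs by $O(|\eta|^{-1})$ from a function homogeneous of degree $-2i\lambda\ne0$, so both vanish. The operator is therefore zero, and
\[
|\eta|_{h_{1,0}}^{-2i\lambda}=\vartheta\,|\eta|_{h_{2,0}}^{-2i\lambda}\quad\text{on }\Oo'.
\]
Taking absolute values gives $\vartheta=1$, and varying $\lambda$ gives $h_{1,0}=h_{2,0}$ on $\Oo'$. We conclude that $\A_1(\lambda)f=\A_2(\lambda)f$ on $\Oo'$ for all $f\in C_0^\infty(\Oo')$.

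Apply Theorem \ref{HS} on a small ball $\Gamma_0\subset\Oo'$. It gives a diffeomorphism $\Psi:X_1\to X_2$, smooth up to the boundary, with $\Psi^*g_2=g_1$ and $\Psi=\id$ on $\Gamma_0$. It remains to enlarge the set fixed by $\Psi$. Fix $s$ and $D$ as in the previous section.

\begin{lemma}\label{fix}
Suppose that $\Psi=\id$ on an open set $U\subset\Oo'$, and let $q\in\overline U$. If $y\in\Gamma\setminus\{q\}$ and $D(\cdot,y)$ is flat at $q$, then $\Psi(y)=y$.
\end{lemma}

\begin{proof}
Write $\Psi^*x_2=m\,x_1$, with $m$ smooth and positive. Then
\[
G_1(z,z')=m(z)^sm(z')^sG_2(\Psi(z),\Psi(z')).
\]
On $U$ we have $m=1$, because $h_{1,0}=h_{2,0}$ there. Also $\Psi(q)=q$, and so $\Psi(y)\ne q$. Thus $G_1(\cdot,y)$ and $m(y)^sG_2(\cdot,\Psi(y))$ agree on $U$ near $q$, and have the same tangential Taylor series at $q$. It follows that
\[
G_2(\cdot,y)-m(y)^sG_2(\cdot,\Psi(y))\in\N(X_2\setminus\{y,\Psi(y)\})
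\]
has boundary values flat at $q$. By Corollary \ref{sucp} it vanishes. The first term is unbounded near $y$ by (G3), so $\Psi(y)=y$.
\end{proof}

The lemma with $U=\Gamma_0$ and $q\in\Gamma_0\setminus\{y\}$ shows that $\Psi$ fixes every $y\in\Oo'$. With $U=\Oo'$ and $q=p$ it shows that $\Psi$ fixes $\Oo\setminus\{p,p'\}$, and by continuity all of $\Oo$. This proves Theorem \ref{main}. \qed

\begin{proof}[Proof of Corollary \ref{sets}]
Call $q\in\Gamma$ \emph{determining} if every smooth function which is defined near $q$ and vanishes on $\Sigma$ is flat at $q$. Theorem \ref{main} applies as soon as there are two determining points, one of them in $\overline\Oo$. Lemma \ref{fix}, with $U=\Oo'$ and $q\in\Oo'\setminus\{y\}$, then shows that $\Psi$ fixes every $y\in\Sigma$.

In case (a), every point of $\overline\Sigma$ is determining.

In case (c), suppose that a function vanishing on $\Sigma$ is not flat at $p$. Its lowest nonzero homogeneous Taylor polynomial vanishes at every cluster point of $(\omega_k)$, hence on $\mathbb S^{n-1}$. This is impossible, so $p$ is determining, and so is $p'$.

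In case (b), for $m\ge1$ let $\Sigma_m$ be the set of $q\in\Sigma$ at which the least order of vanishing, among germs of smooth functions vanishing on $\Sigma$, equals $m$. Given $q\in\Sigma_m$, choose such a germ $f$ of order $m$ at $q$. Then $f$ vanishes to order at least $m$ at the nearby points of $\Sigma_m$. Some derivative of $f$ of order $m-1$ has nonzero gradient at $q$, and it vanishes on $\Sigma_m$ near $q$. So $\Sigma_m$ is locally contained in a smooth hypersurface. Hence $\bigcup_m\Sigma_m$ has Hausdorff dimension at most $n-1$, and $\Sigma$ contains infinitely many determining points.
\end{proof}

\section{Proof of Theorem \ref{counter}}

Pass to the half-space model $(dx^2+dy^2)/x^2$. After a hyperbolic isometry we may assume that $\Oo=\{|y|<1\}$ and $\Sigma=\{|y|>e^L\}\cup\{\infty\}$, with $L>0$. Introduce the coordinates
\[
(x,y)=e^v(\cos u,\ \omega\sin u),\qquad 0\le u<\pi/2,\quad v\in\R,\quad\omega\in\mathbb S^{n-1}.
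\]
When $n=1$ we let $u$ range over $(-\pi/2,\pi/2)$ and omit all terms involving $\omega$. Let $a=\tan^2u$. For a smooth function $b=b(v)\ge1$, with $b-1$ compactly supported in $(0,L)$, define
\begin{equation}\label{gb}
g_b=(a+b)(du^2+dv^2)+ab\,d\omega^2.
\end{equation}
The choice $b=1$ gives $g_{\mathbb H}$, and
\[
g_b-g_{\mathbb H}=(b-1)(du^2+\tan^2u\,d\omega^2+dv^2).
\]
This tensor is smooth across the axis $u=0$. After multiplication by $\cos^2u$ it is smooth up to $u=\pi/2$, where $\cos^2u\,g_b$ equals $du^2+dv^2+b\,d\omega^2$. On its support, $\cos u$ is a boundary defining function. So $g_b$ is asymptotically hyperbolic on the ball, and equals $g_{\mathbb H}$ near $\overline\Oo\cup\overline\Sigma$. It tends to $g_{\mathbb H}$ in the sense of the theorem as $b\to1$ in $C^\infty$.

We build $b$ from blocks, using small numbers $\varepsilon,\delta>0$. A block of level $0$ is an interval $[v_0,v_0+\delta]$ on which
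\[
b(v)=1+\varepsilon\exp\Big(-\frac1{(v-v_0)(v_0+\delta-v)}\Big).
\]
A block of level $k+1$ consists of three translates of one block of level $k$, separated by two gaps on which $b=1$. The lengths of the gaps are either $(\delta,2\delta)$ or $(2\delta,\delta)$. There are $2^k$ blocks of level $k$, all of the same length.

Fix $k$ with $2^{k-1}\ge N$, and keep the $2^{k-1}$ blocks for which the choice at level $1$ is $(\delta,2\delta)$. Take $\delta$ so small that they fit into one closed subinterval of $(0,L)$. Place each of them on that interval and set $b=1$ elsewhere. Finally take $\varepsilon$ as small as desired. We show first that the resulting metrics have the same data.

\begin{prop}
For real $s>n$, the kernel of $R(s)$ on $\{v>L\}\times\{v<0\}$ is the same for all these metrics.
\end{prop}

\begin{proof}
Put $\kappa=s(s-n)>0$, $\beta=(n-1)/2$ and $dm=a^\beta du\,d\omega$. The quadratic form of $\Delta_{g_b}+\kappa$ is
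\begin{equation}\label{form}
\int\Big[w_u^2+w_v^2+\Big(\frac1a+\frac1b\Big)|\nabla_\omega w|^2+\kappa(a+b)w^2\Big]\,b^\beta\,dm\,dv.
\end{equation}
On the open ball with polar coordinates $(u,\omega)$, consider the Friedrichs operator in $L^2(dm)$ of the form
\[
\int(\phi_u^2+a^{-1}|\nabla_\omega\phi|^2+\kappa a\phi^2)\,dm.
\]
It does not depend on $b$, and it commutes with rotations. Its resolvent is compact, because $\kappa a\to\infty$ at the boundary of the ball. So it has an orthonormal basis of eigenfunctions $\phi_j$, with eigenvalues $\alpha_j\ge0$, which also satisfy $\Delta_\omega\phi_j=m_j\phi_j$ with $m_j\ge0$.

Let $f$ be smooth and compactly supported in the interior of $\{v<0\}$, and let $w=R(s)f$. For $\chi\in C_0^\infty(\R)$, the function $\phi_j\chi(v)$ has finite energy \eqref{form}. It is an admissible test function, since $g_b$ is complete. Therefore $w_j(v)=\int w\phi_j\,dm$ belongs to $L^2(\R)$ and satisfies
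\begin{equation}\label{ode}
-b^{-\beta}(b^\beta w_j')'+\Big(\alpha_j+\frac{m_j}b+\kappa b\Big)w_j=f_j,\qquad f_j=\int(a+1)f\phi_j\,dm.
\end{equation}

Let $\gamma=(\alpha_j+m_j+\kappa)^{1/2}$. Describe a solution of the homogeneous equation by the vector $(c_+,c_-)$, where $c_\pm=\frac12(w_j\pm w_j'/\gamma)$. The transfer matrix across a gap of length $d$ is $E_d=\operatorname{diag}(e^{\gamma d},e^{-\gamma d})$. The transfer matrix $T$ across a block has determinant $1$, since $b=1$ at both ends. A block of the next level has transfer matrix $T'=TE_{d'}TE_dT$, and
\[
T'_{11}=T_{11}^3e^{\gamma(d+d')}+T_{12}T_{21}\big(2T_{11}\cosh(\gamma(d-d'))+T_{22}e^{-\gamma(d+d')}\big).
\]
The formula for $T'_{22}$ is obtained by exchanging the indices $1,2$ and changing the sign of $\gamma$. Both expressions are symmetric in $(d,d')$. Since $T_{12}T_{21}=T_{11}T_{22}-1$, they depend on $T$ only through its diagonal entries. By induction, all blocks of a given level have the same diagonal entries. Hence the transfer matrix $\mathcal T$ from $v=0$ to $v=L$ has the same entry $\mathcal T_{11}$ for all our metrics.

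This entry is not zero. Otherwise the homogeneous equation would have a nonzero solution decaying at both ends, which the positivity of its potential forbids.

Now return to \eqref{ode}. Since $w_j\in L^2(\R)$, we have
\[
c_-(0)=\frac1{2\gamma}\int e^{\gamma v}f_j(v)\,dv,\qquad c_+(L)=0.
\]
As $\det\mathcal T=1$, it follows that $c_-(0)=\mathcal T_{11}c_-(L)$. Thus
\[
w_j(v)=\mathcal T_{11}^{-1}c_-(0)\,e^{-\gamma(v-L)},\qquad v\ge L,
\]
and this is the same for all our metrics. Since the $\phi_j$ form a basis, so is $w$ on $\{v>L\}$.
\end{proof}

The metrics induce the same $h_0$ on $\Oo\cup\Sigma$, so the ratios of their defining functions tend to $1$ there. Passing to the boundary, we see that the functions $G(s;y,y')$ agree on $\Sigma\times\Oo$ for $s>n$. By (G1) and (G2), the kernels $K(\lambda;y,y')$ agree there for all $\lambda\in\R\setminus0$. It remains to distinguish the metrics.

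\begin{prop}
No two of these metrics are isometric.
\end{prop}

\begin{proof}
We first identify the set $\mathcal H$ of points near which $g_b$ has constant curvature $-1$. The surfaces $\omega=\text{const}$ are totally geodesic, and their curvature is
\[
-\frac{(a+b)(a''+b'')-(a')^2-(b')^2}{2(a+b)^3},\qquad (a')^2=4a(1+a)^2,\quad a''=2+8a+6a^2.
\]
If this equals $-1$ on an open set, we obtain a polynomial identity in $a$. Its linear term gives
\[
b''=6b^2-8b+2.
\]
Suppose that this equation holds on a subinterval of a block of level $0$. By analyticity it holds on the whole block. At the endpoints $b=1$ and $b'=0$, so uniqueness for ordinary differential equations gives $b\equiv1$ on the block, a contradiction. Hence $\mathcal H=\{v\notin\supp(b-1)\}$.

The components of $\mathcal H$ and of its complement are therefore strips, each adjacent only to its neighbors in the order given by $v$. An isometry between two of the metrics preserves or reverses this order. In the strip over a gap we have $g_b=g_{\mathbb H}\ge dv^2$, with equality along the axis. So the least length of a path crossing the strip is the length of the gap. It follows that the sequence of gap lengths is an isometry invariant, up to reversal.

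The entry of this sequence in position $3^{i-1}$ records the choice made at level $i$, so different blocks have different sequences. All our sequences begin with $\delta$ and end with $2\delta$, so none is the reversal of another.
\end{proof}

This completes the proof of Theorem \ref{counter}.

\end{document}
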